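\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\OO}{{\cal O}}
\newcommand{\MM}{{\cal M}}
\newcommand{\DD}{{\cal D}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hirota bilinear equations for the\\ multi-component CKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known integral relation for the tau-function of the multi-component
Kadomtsev-Petviashvili hierarchy of type C (CKP) contains square roots and is not
bilinear. We show that the hierarchy nevertheless has a Hirota bilinear form in the
odd times alone. The unknowns are the square of the tau-function and its rescaled
off-diagonal components, and the equations are generated by an identity with two
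Miwa shifts. We prove that this identity is equivalent to the whole hierarchy,
provided that no component decouples from all the others. The remaining case, the
ordinary CKP hierarchy, is shown to be equivalent to one generating bilinear
equation for three functions. We also prove that the known necessary conditions for
a multi-component KP tau-function to be of type C are sufficient, and that for
coupled components antisymmetry of its off-diagonal part is already enough.
\end{abstract}

\noindent
Key words: integrable hierarchies, tau-function, multi-component CKP hierarchy,
Hirota equations, Fay identities

\tableofcontents

\section{Introduction}

A hierarchy of soliton equations can usually be written in two ways: as a system of
Lax equations, or as a system of Hirota bilinear equations for a tau-function. For
the Kadomtsev-Petviashvili (KP) hierarchy and its multi-component version the two
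forms are equivalent \cite{DJKM83,DJKM81,KL03}. Moreover, the whole hierarchy can be
recovered from Fay identities, which involve only a few Miwa shifts of the times
\cite{TT95,Teo11}.

The CKP hierarchy \cite{DJKM81a} is the reduction of KP in which the Lax operator is
anti-self-adjoint and only the odd times are kept. It has not fitted this pattern.
It has a tau-function $\tau^{\rm CKP}$, which is the square root of a KP tau-function
taken at zero even times \cite{DMH09,CW13,KZ21}. But the formula for the wave function
contains a further square root, and the generating equations for $\tau^{\rm CKP}$
inherit it \cite{CW13,Z21}. This remains so in the recent work \cite{CCW26}, where
eigenfunctions are added to the unknowns. The bilinear equations of
\cite{LOS12,KL23} are written for a tau-function which also depends on infinitely
many Grassmann variables, i.e., for infinitely many functions of the odd times. The
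discrete CKP equation \cite{Ka96,AHH23} is quartic.

The multi-component CKP hierarchy was studied in \cite{AL03,KL23,Z24}. In \cite{Z24}
Zabrodin proved that it has a matrix tau-function $\tau^{\rm CKP}_{\alpha\beta}$,
expressed the wave function through it, and observed that the resulting equation is
not bilinear. He also obtained two conditions which are necessary for a
multi-component KP tau-function to give a CKP solution.

In this paper we show that the CKP hierarchy with any number $n$ of components is
equivalent to Hirota bilinear equations for finitely many functions of the odd times.
For $n\geq 2$ no new unknowns are needed: one takes $T=(\tau^{\rm CKP})^2$ and
$T_{\alpha\beta}=\pm\tau^{\rm CKP}\tau^{\rm CKP}_{\alpha\beta}$
(Theorem \ref{th1}). For $n=1$ two auxiliary functions suffice (Theorem \ref{th2}).
On the way we express all entries of the wave function, up to signs, by one formula
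which contains only the scalar function $T$. Finally, we prove that the necessary
conditions of \cite{Z24} are sufficient (Theorem \ref{th3}). For $n=1$ this is the
turning point theorem of Krichever and Zabrodin \cite{KZ21}. For coupled components
the turning point conditions turn out to be redundant, while taken alone they are
not sufficient.

Several ingredients are borrowed. Square roots of bilinear expressions in the
tau-function have served as extra unknowns for the discrete CKP equation
\cite{KP16,BS17} and for the Toda lattice of CKP type \cite{CHL18}. Eigenfunctions and
their squared eigenfunction potentials were used for reductions of CKP in
\cite{Loris99,CCW26}. The interpretation of a Miwa shift as a binary Darboux
transformation is standard, and the plan of recovering a hierarchy from a Fay
identity goes back to \cite{TT95}. What is new here is the closed bilinear system for
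the full hierarchy and the proof that it implies the hierarchy.

In section 2 we recall the KP and CKP hierarchies and prove two lemmas on the wave
functions. Section 3 contains the bilinear equations and the proof of equivalence.
In section 4 we characterize the CKP solutions among the KP ones. Some open questions
are collected in section 5.

\section{The multi-component KP and CKP hierarchies}

We follow the notation of \cite{Z24}. All functions of the times are formal power
series with complex coefficients, and tau-functions do not vanish at the origin. This
covers holomorphic solutions, expanded at any point where the tau-function is
non-zero. The notation $f\neq 0$ means that $f$ is not the zero series. The symbol
$\res$ denotes the coefficient at $z^{-1}$, and $\dag$ is transposition. The standard
basis columns are $e_\alpha$, and $E_\alpha=e_\alpha e_\alpha^\dag$.

\subsection{The wave functions and the tau-functions}

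The times of the $n$-component KP hierarchy are $t_{\alpha,k}$ with
$1\leq\alpha\leq n$, $k\geq 1$. We write $\p_\alpha=\p_{t_{\alpha,1}}$ and
$\xi(\bt_\alpha,z)=\sum_k t_{\alpha,k}z^k$. A tau-function is a matrix
$\tau_{\alpha\beta}$ with $\tau_{\alpha\alpha}=\tau$ such that the series
\begin{equation}\label{kp}
\begin{aligned}
\Psi_{\alpha\beta}(\bt,z)&=\epsilon_{\alpha\beta}\,
\frac{\tau_{\alpha\beta}(\bt-[z^{-1}]_\beta)}{\tau(\bt)}\,
z^{\delta_{\alpha\beta}-1}e^{\xi(\bt_\beta,z)},\\
\Psi^*_{\alpha\beta}(\bt,z)&=\epsilon_{\beta\alpha}\,
\frac{\tau_{\alpha\beta}(\bt+[z^{-1}]_\alpha)}{\tau(\bt)}\,
z^{\delta_{\alpha\beta}-1}e^{-\xi(\bt_\alpha,z)}
\end{aligned}
\end{equation}
satisfy $\res\Psi(\bt,z)\Psi^*(\bt',z)=0$ for all $\bt,\bt'$. Here $[z^{-1}]_\beta$
shifts $t_{\beta,k}$ by $z^{-k}/k$, and $\epsilon_{\alpha\beta}$ equals $1$ for
$\alpha\leq\beta$ and $-1$ otherwise.

Unless stated otherwise, the even times $\bt^{\rm e}$ are set to zero from now on, and
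$\bt$ denotes the odd times. The ring $\OO$ of power series in $\bt$ has no zero
divisors. Put $\Phi(\bt,z)=\Psi^*(\bt,-z)^\dag$ and
$\Xi=\sum_\alpha E_\alpha\xi(\bt_\alpha,z)$. Then
\begin{equation}\label{form}
\Psi=w\,e^{\Xi},\quad \Phi=\bar w\,e^{\Xi},\qquad
w=I+Az^{-1}+\ldots,\quad \bar w=I+A^\dag z^{-1}+\ldots,
\end{equation}
with $A_{\alpha\alpha}=-\p_\alpha\log\tau$ and
$A_{\alpha\beta}=\epsilon_{\alpha\beta}\tau_{\alpha\beta}/\tau$ for $\alpha\neq\beta$.
The bilinear relation becomes
\begin{equation}\label{bil}
\res\Psi(\bt,z)\Phi^\dag(\bt',-z)=0,
\end{equation}
and it is invariant under the exchange of $\Psi$ and $\Phi$.

A {\it solution of the $n$-component CKP hierarchy} is a series
$\Psi=(I+O(z^{-1}))e^\Xi$ in the odd times which satisfies (\ref{bil}) with
$\Phi=\Psi$. This is the bilinear form of the Lax-Sato equations with the wave
operator constrained by ${\cal W}^\dag={\cal W}^{-1}$ \cite{AL03,Z24}. Setting
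$\bt'=\bt$ shows that $A$ is symmetric.

We use two Miwa parameters. The parameter $a$ is always attached to a component
$\mu$, and $b$ to a component $\nu$. For a function $f$ of the times, $f^{[a]}$ is the
result of the shift
\[
t_{\mu,k}\to t_{\mu,k}-\frac{2a^{-k}}{k}\qquad (k\ \mbox{odd}).
\]
The function $f^{[b]}$ is defined in the same way, and $f^{[ab]}=(f^{[a]})^{[b]}$.

Let $T\in\OO$ with $T(0)\neq 0$, and let $T_{\alpha\beta}=T_{\beta\alpha}\in\OO$ for
$\alpha\neq\beta$. To these functions we associate
\begin{equation}\label{Adef}
A_{\alpha\alpha}=-\p_\alpha\log T,\qquad A_{\alpha\beta}=\frac{T_{\alpha\beta}}{T},
\qquad \theta_a=\frac{T^{[a]}}{T},
\end{equation}
and the matrix $w=I+Az^{-1}+\ldots$ with the entries
\begin{equation}\label{wdef}
w_{\mu\mu}(a)=\Bigl(\theta_a+\frac{\p_\mu\theta_a}{2a}\Bigr)^{1/2},\qquad
w_{\alpha\mu}(a)=\frac{\theta_a\,\bigl(A_{\alpha\mu}+A_{\alpha\mu}^{[a]}\bigr)}
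{2a\,w_{\mu\mu}(a)}\quad(\alpha\neq\mu).
\end{equation}
The main result of \cite{Z24} says that every solution of the CKP hierarchy has the
form $\Psi=we^\Xi$ with $w$ given by (\ref{wdef}). In the notation of that paper,
\[
T=(\tau^{\rm CKP})^2,\qquad
T_{\alpha\beta}=\epsilon_{\alpha\beta}\,\tau^{\rm CKP}\tau^{\rm CKP}_{\alpha\beta}.
\]
We call these the {\it $T$-functions} of the solution. They are unique up to a common
constant factor. Indeed, $\Psi$ determines $A$, hence
$\p_\mu\log\theta_a=A_{\mu\mu}-A^{[a]}_{\mu\mu}$, and then the first formula in
(\ref{wdef}) determines $\theta_a$ for every $\mu$.

\subsection{Two lemmas}

Consider rows $f$ such that the entries of $fe^{-\Xi}$ belong to $\OO((z^{-1}))$. We
call $f$ {\it small} if $fe^{-\Xi}=O(z^{-1})$. The pairing
\[
\langle f,g\rangle=\res f(z)g^\dag(-z)\in\OO
\]
is $\OO$-bilinear and skew-symmetric. Let $\Psi_\alpha$, $\Phi_\alpha$ be the rows of
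$\Psi$, $\Phi$. Relation (\ref{bil}) says that all derivatives of the $\Psi_\alpha$ are
orthogonal to all derivatives of the $\Phi_\beta$.

\begin{lemma}\label{small}
Let $\Phi=(I+O(z^{-1}))e^\Xi$. A small row which is orthogonal to all
$\p_\alpha^k\Phi_\alpha$, $k\geq 0$, is zero. In particular, if (\ref{bil}) holds,
then any small $\OO$-linear combination of derivatives of the rows of $\Psi$ is zero.
\end{lemma}

\begin{proof}
We have $\p_\alpha^k\Phi_\alpha=(z^ke_\alpha^\dag+O(z^{k-1}))e^\Xi$. If
$f=(cz^{-m}+O(z^{-m-1}))e^\Xi$ with $m\geq 1$, then
$\langle f,\p_\alpha^{m-1}\Phi_\alpha\rangle=(-1)^{m-1}c_\alpha$. So $c=0$.
\end{proof}

For $\beta\neq\alpha$ the row $\p_\beta\Psi_\alpha-A_{\alpha\beta}\Psi_\beta$ is small.
Therefore (\ref{bil}) implies the linear problems
\begin{equation}\label{lin}
\p_\beta\Psi_\alpha=A_{\alpha\beta}\Psi_\beta,\qquad \alpha\neq\beta .
\end{equation}
Next, introduce the matrices
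\begin{equation}\label{Mdef}
S_\mu=I-2E_\mu,\qquad M_a=A-S_\mu A^{[a]}S_\mu+2aE_\mu ,
\end{equation}
and define $M_b$ in the same way from $b$ and $\nu$.

\begin{lemma}\label{oneshift}
For any two series of the form (\ref{form}),
\begin{equation}\label{res1}
\res\Psi(\bt,z)\bigl(\Phi^{[a]}(\bt,-z)\bigr)^\dag S_\mu=M_a-2a\,u\,\hat u^\dag,
\end{equation}
where $u=w(a)e_\mu$ and $\hat u=-S_\mu\bar w^{[a]}(-a)e_\mu$.
\end{lemma}

\begin{proof}
The two exponential factors combine into $S_\mu+\frac{2a}{a-z}E_\mu$, expanded in
powers of $z/a$. For a power series $f$ in $z^{-1}$ one has
$\res\frac{f(z)}{a-z}=f(a)-f(\infty)$. Hence the residue equals
\[
AS_\mu-S_\mu A^{[a]}+2a\Bigl(w(a)E_\mu\bigl(\bar w^{[a]}(-a)\bigr)^\dag-E_\mu\Bigr).
\]
It remains to multiply by $S_\mu$ and use $E_\mu S_\mu=-E_\mu$.
\end{proof}

\section{The bilinear form of the CKP hierarchy}

\subsection{The equations}

Let $D_\alpha$ be the Hirota derivative in $t_{\alpha,1}$, so that
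$D_\alpha f\cdot g=(\p_\alpha f)g-f\p_\alpha g$. Fix two indices $\alpha\neq\beta$. For
a constant vector ${\bf k}$ put
\[
\DD({\bf k})=(D_\alpha+2k_\alpha)(D_\beta+2k_\beta).
\]
Let
\[
{\bf a}=ae_\mu,\quad {\bf b}=be_\nu,\quad
s_\mu=(-1)^{\delta_{\alpha\mu}+\delta_{\beta\mu}},\quad
\rho=\Bigl(\frac{a-b}{a+b}\Bigr)^{\delta_{\mu\nu}} .
\]
Our generating equation is
\begin{equation}\label{H}
\begin{aligned}
\rho^2\Bigl(\DD({\bf a}+{\bf b})\,T^{[ab]}\cdot T
&+2s_\mu s_\nu\,T^{[ab]}_{\alpha\beta}T_{\alpha\beta}\Bigr)\\
+\ \DD({\bf a}-{\bf b})\,T^{[a]}\cdot T^{[b]}
&+2s_\mu s_\nu\,T^{[a]}_{\alpha\beta}T^{[b]}_{\alpha\beta}=0 .
\end{aligned}
\end{equation}
We read it in the ring $\OO((b^{-1}))((a^{-1}))$, which has no zero divisors.
Equivalently, one may clear the denominator of $\rho^2$ and expand in $a^{-1}$ and
$b^{-1}$. Each coefficient is a Hirota equation in the odd times.

\begin{theorem}\label{th1}
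Let $n\geq 2$.

{\rm (i)} The $T$-functions of any solution of the CKP hierarchy satisfy (\ref{H}) for
all $\alpha\neq\beta$ and all $\mu,\nu$. They also satisfy
\begin{equation}\label{H3}
D_\gamma T_{\alpha\beta}\cdot T=T_{\alpha\gamma}T_{\gamma\beta}
\qquad(\alpha,\beta,\gamma\ \mbox{distinct}).
\end{equation}
For all $\alpha$ and $\mu$, equal or not,
\begin{equation}\label{uniform}
\Psi_{\alpha\mu}(\bt,a)^2=\frac{1}{2a}\,\p_\alpha
\Bigl(e^{2\xi(\bt_\mu,a)}\,\frac{T^{[a]}}{T}\Bigr).
\end{equation}

{\rm (ii)} Conversely, let $T$ and $T_{\alpha\beta}=T_{\beta\alpha}$, with $T(0)\neq0$,
satisfy (\ref{H}) for all $\alpha\neq\beta$, $\mu=\alpha$ and all $\nu$. Suppose that
for each $\alpha$ there is a $\beta\neq\alpha$ with $T_{\alpha\beta}\neq 0$. Then,
after changing the signs of some of the $T_{\alpha\beta}$, they are the $T$-functions
of a solution of the CKP hierarchy. No change of signs is needed if $n=2$ or if
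(\ref{H3}) holds.
\end{theorem}

Equation (\ref{H}) does not see the signs of the $T_{\alpha\beta}$, so the reservation
about signs is unavoidable. So is the non-vanishing assumption: for $n=2$ and
$T_{12}=0$ any product $T=f(\bt_1)g(\bt_2)$ satisfies (\ref{H}). Such decoupled
components are treated in section \ref{sec:one}.

Let us extract the simplest consequences of (\ref{H}). Take $\mu=\alpha$ and expand as
$a\to\infty$. With $\tilde D=D_\beta+2b\delta_{\beta\nu}$ we have
\[
\DD({\bf a}+{\bf b})=\DD({\bf b})+2a\tilde D,\qquad
\DD({\bf a}-{\bf b})\,T^{[a]}\cdot T^{[b]}
=\bigl(\DD({\bf b})-2a\tilde D\bigr)T^{[b]}\cdot T^{[a]},
\]
and $\rho^2=1-4\delta_{\alpha\nu}b/a+\ldots$, $T^{[a]}=T-2a^{-1}\p_\alpha T+\ldots$.
The terms of order $a$ cancel. The terms of order $a^0$ are
\[
\bigl(2\DD({\bf b})-4(D_\alpha+2b\delta_{\alpha\nu})\tilde D\bigr)T^{[b]}\cdot T
-4s_\nu T^{[b]}_{\alpha\beta}T_{\alpha\beta}.
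\]
This gives the one-parameter equation
\begin{equation}\label{H1}
\DD({\bf b})\,T^{[b]}\cdot T+2s_\nu T^{[b]}_{\alpha\beta}T_{\alpha\beta}=0
\end{equation}
for all $\alpha\neq\beta$ and all $\nu$. For $\nu=\alpha$ its first two non-trivial
coefficients are
\begin{align}
&D_\alpha D_\beta\,T\cdot T+2T_{\alpha\beta}^2=0,\label{H0}\\
&D_\beta\bigl(D_\alpha^3-4D_{t_{\alpha,3}}\bigr)T\cdot T
=6D_\alpha^2\,T_{\alpha\beta}\cdot T_{\alpha\beta}.\label{H2}
\end{align}
In terms of the matrix $A$, equations (\ref{H3}) and (\ref{H0}) together read
\begin{equation}\label{DE}
\p_\gamma A_{\alpha\beta}=A_{\alpha\gamma}A_{\gamma\beta},\qquad
\gamma\neq\alpha,\beta ,
\end{equation}
where $\alpha=\beta$ is allowed. This is the classical Darboux system with symmetric
rotation coefficients, cf.\ \cite{AL03}.

\subsection{The equations in terms of the wave function}

Let $\det_{\alpha\beta}$ denote the principal $2\times 2$ minor with the indices
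$\alpha,\beta$. For two columns put $\{x,y\}=x_\alpha y_\beta-x_\beta y_\alpha$. Given
$T$ and $T_{\alpha\beta}$, define $A$, $w$, $M_a$ by (\ref{Adef}), (\ref{wdef}),
(\ref{Mdef}), and set
\begin{equation}\label{uv}
u=w(a)e_\mu,\qquad v=w(b)e_\nu,\qquad \tilde v=\rho\,S_\mu v^{[a]}.
\end{equation}
Formulas (\ref{wdef}) say exactly that the $\mu$-th columns of the two sides of
\begin{equation}\label{rank}
M_a=\frac{2a}{\theta_a}\,uu^\dag
\end{equation}
coincide.

\begin{lemma}\label{minors}
Assume (\ref{H0}). Then the left hand side of (\ref{H1}) equals
$T^{[b]}T\det_{\alpha\beta}M_b$. If in addition (\ref{rank}) holds for every $\mu$,
then the left hand side of (\ref{H}) equals
\begin{equation}\label{wr}
4ab\,T^2\bigl(\{u,\tilde v\}^2-\{u,v\}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Equation (\ref{H0}) says that $\p_\alpha\p_\beta\log T=-A_{\alpha\beta}^2$. If
$\p_\alpha\p_\beta\log f=-p^2$ and $\p_\alpha\p_\beta\log g=-q^2$, then
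\[
\frac{\DD({\bf k})f\cdot g}{fg}+2pq=
\Bigl(2k_\alpha+\p_\alpha\log\frac fg\Bigr)\Bigl(2k_\beta+\p_\beta\log\frac fg\Bigr)
-(p-q)^2 .
\]
Take $f=T^{[b]}$, $g=T$, $p=s_\nu A^{[b]}_{\alpha\beta}$, $q=A_{\alpha\beta}$. This
gives the first statement. Applied to the pairs $(T^{[ab]},T)$ and $(T^{[a]},T^{[b]})$,
the same identity turns the left hand side of (\ref{H}) into
\[
\rho^2\,T^{[ab]}T\,{\det}_{\alpha\beta}\bigl(M_a+S_\mu M_b^{[a]}S_\mu\bigr)
+T^{[a]}T^{[b]}\,{\det}_{\alpha\beta}\bigl(M_a-M_b\bigr).
\]
Now insert (\ref{rank}) and use
$\det_{\alpha\beta}(c\,xx^\dag+d\,yy^\dag)=cd\,\{x,y\}^2$ together with
$\theta_a\theta_b^{[a]}=T^{[ab]}/T$.
\end{proof}

\subsection{From the hierarchy to the bilinear equations}

Here we prove part (i) of Theorem \ref{th1}. Let $\Psi$ be a solution. The
coefficients at $z^{-1}$ in (\ref{lin}) give (\ref{DE}), that is, (\ref{H3}) and
(\ref{H0}).

By Lemma \ref{oneshift}, $M_a=2a\,u\hat u^\dag$. The first formula in (\ref{wdef}) says
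that $(M_a)_{\mu\mu}=2au_\mu^2/\theta_a$, so $\hat u_\mu=u_\mu/\theta_a$. Since $M_a$ is
symmetric, it follows that $\hat u=u/\theta_a$. This proves (\ref{rank}). The diagonal
entries of (\ref{rank}) are the formulas (\ref{uniform}), because
$(M_a)_{\alpha\alpha}=2a\delta_{\alpha\mu}+\p_\alpha\log\theta_a$.

Consider now the matrix
\[
Y=\Psi(\bt,z)-S_\mu\Psi^{[a]}(\bt,z)
=\Bigl(w(z)-S_\mu w^{[a]}(z)\Bigl(S_\mu+\frac{2a}{a+z}E_\mu\Bigr)\Bigr)e^\Xi .
\]
For a power series $f$ in $z^{-1}$, the part of $f(z)/(a+z)$ with non-negative powers
of $z$ is $f(-a)/(a+z)$. Hence this part of $Ye^{-\Xi}$ equals
\[
\frac{2a}{a+z}\,\hat u\,e_\mu^\dag=\frac{2a}{(a+z)\theta_a}\,u\,e_\mu^\dag .
\]
Therefore every coefficient of the row $u_\alpha Y_\beta-u_\beta Y_\alpha$, expanded
in $a^{-1}$, is small. It is also an $\OO$-linear combination of derivatives of the
rows of $\Psi$, so it vanishes by Lemma \ref{small}. At $z=b$ the $\nu$-th column of
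$Ye^{-\Xi}$ is $v-\tilde v$. Thus $\{u,v\}=\{u,\tilde v\}$, and (\ref{H}) follows from
Lemma \ref{minors}. \qed

\subsection{From the bilinear equations to the hierarchy}\label{sec:conv}

Here we prove part (ii). Equations (\ref{H1}) and (\ref{H0}) are available. By Lemma
\ref{minors}, all principal $2\times 2$ minors of $M_a$ vanish, for every $\mu$.

\medskip\noindent
{\it Step 1: the signs.} Let $\alpha,\beta,\gamma$ be distinct and take $\mu=\gamma$.
In the rows and columns $\alpha,\beta$ we have $M_a=2a^{-1}\p_\gamma A+O(a^{-2})$.
Since $\p_\gamma A_{\alpha\alpha}=A_{\alpha\gamma}^2$ by (\ref{H0}), the vanishing of
the minor gives
\begin{equation}\label{sq}
(\p_\gamma A_{\alpha\beta})^2=A_{\alpha\gamma}^2A_{\gamma\beta}^2 .
\end{equation}
Write $\alpha\sim\beta$ if $\alpha=\beta$ or $T_{\alpha\beta}\neq 0$. By (\ref{sq})
this is an equivalence relation. If $\alpha,\beta,\gamma$ do not lie in one class,
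both sides of (\ref{DE}) are zero. If they do, then
$\p_\gamma A_{\alpha\beta}=\sigma_{\alpha\beta\gamma}A_{\alpha\gamma}A_{\gamma\beta}$
with $\sigma_{\alpha\beta\gamma}=\pm1$. This sign is symmetric in its indices, because
\[
2\sigma_{\alpha\beta\gamma}A_{\alpha\beta}A_{\beta\gamma}A_{\gamma\alpha}
=\p_\gamma(A_{\alpha\beta}^2)=-\p_\alpha\p_\beta\p_\gamma\log T .
\]
Fix an index $\kappa$ in the class. Choose the signs of the $T_{\alpha\beta}$ with
$\alpha,\beta\neq\kappa$ so that all $\sigma_{\kappa\alpha\beta}=1$. For distinct
$\alpha,\beta,\gamma\neq\kappa$ in this class, compute
$\p_\kappa\p_\gamma A_{\alpha\beta}$ in the two orders. The result is
\[
(1-\sigma_{\alpha\beta\gamma})\,A_{\kappa\gamma}
\bigl(A_{\kappa\alpha}A_{\beta\gamma}+A_{\kappa\beta}A_{\alpha\gamma}\bigr)=0,
\]
and the same holds after any permutation of $\alpha,\beta,\gamma$. If
$\sigma_{\alpha\beta\gamma}=-1$, all pairwise sums of the three non-zero series
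$A_{\kappa\alpha}A_{\beta\gamma}$, $A_{\kappa\beta}A_{\alpha\gamma}$,
$A_{\kappa\gamma}A_{\alpha\beta}$ vanish, which is impossible. So all the signs are
$+1$, and (\ref{DE}) holds. If (\ref{H3}) held from the start, no sign has been
changed.

\medskip\noindent
{\it Step 2: the linear problems.} Define $\Psi=we^\Xi$ by (\ref{wdef}). Note that
$u_\mu$ is invertible, and that $u_\alpha\neq 0$ if and only if $\alpha\sim\mu$.

The $\mu$-th column of (\ref{rank}) holds by definition. The minors with the indices
$\alpha,\mu$ give the diagonal entries of (\ref{rank}). The remaining minors give
$(M_a)_{\alpha\beta}=\pm 2au_\alpha u_\beta/\theta_a$ for $\alpha,\beta\neq\mu$. If
$u_\alpha u_\beta\neq 0$, the coefficients at $a^{-1}$ and (\ref{DE}) show that the
sign is $+$. So (\ref{rank}) holds.

Put
\[
U=u\,e^{\xi(\bt_\mu,a)},\qquad P=\frac{\theta_a}{2a}\,e^{2\xi(\bt_\mu,a)} .
\]
(Exponential factors are only a way to record the action of the derivatives. They
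cancel in each identity below.) Writing $M=M_a$, we have
\begin{equation}\label{UP}
UU^\dag=PM,\qquad \p_\gamma P=PM_{\gamma\gamma}=U_\gamma^2 .
\end{equation}
Let $\beta\neq\gamma$. From (\ref{H0}) and
$M_{\beta\gamma}=A_{\beta\gamma}\pm A^{[a]}_{\beta\gamma}$ we obtain
\[
\p_\gamma M_{\beta\beta}=A_{\beta\gamma}^2-\bigl(A^{[a]}_{\beta\gamma}\bigr)^2
=M_{\beta\gamma}(2A_{\beta\gamma}-M_{\beta\gamma}).
\]
Differentiating $U_\beta^2=PM_{\beta\beta}$ therefore gives
\[
2U_\beta\,\p_\gamma U_\beta
=P\bigl(M_{\beta\beta}M_{\gamma\gamma}-M_{\beta\gamma}^2\bigr)
+2A_{\beta\gamma}PM_{\beta\gamma}=2A_{\beta\gamma}U_\beta U_\gamma .
\]
If $U_\beta\neq 0$, then $\p_\gamma U_\beta=A_{\beta\gamma}U_\gamma$. If $U_\beta=0$,
then $\beta\not\sim\mu$, so $A_{\beta\gamma}U_\gamma=0$ and the same equation holds.
Thus $\Psi$ satisfies (\ref{lin}).

\medskip\noindent
{\it Step 3: the Miwa shift is a Darboux transformation.} By Lemma \ref{minors},
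equation (\ref{H}) with $\alpha=\mu$ gives
\[
u_\mu\tilde v_\beta-u_\beta\tilde v_\mu=\pm(u_\mu v_\beta-u_\beta v_\mu),
\qquad \beta\neq\mu .
\]
The coefficient at $a^0$ is $v_\beta$ on the left and $\pm v_\beta$ on the right. So
the sign is $+$ if $v_\beta\neq 0$. If $v_\beta=0$, then $\beta\not\sim\nu$, so
$u_\beta v_\mu=0$ and both sides vanish. In all cases $v-\tilde v$ is proportional to
$u$. For $V=\Psi(\bt,b)e_\nu$ and $\tilde V=S_\mu V^{[a]}=\tilde v\,e^{\xi(\bt_\nu,b)}$
we can therefore write
\begin{equation}\label{Om}
\tilde V=V-\frac{\Omega}{P}\,U,
\end{equation}
where $\Omega$ is a scalar and $e^{-\xi(\bt_\mu,a)}\Omega$ is a power series in
$a^{-1}$.

By assumption there is a $\beta\neq\mu$ with $U_\beta\neq 0$. Shift the linear problem
$\p_\mu V_\beta=A_{\beta\mu}V_\mu$ and use
$A_{\beta\mu}+A^{[a]}_{\beta\mu}=U_\beta U_\mu/P$. We get
\[
\p_\mu\tilde V_\beta=\Bigl(A_{\beta\mu}-\frac{U_\beta U_\mu}{P}\Bigr)\tilde V_\mu .
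\]
Substitute (\ref{Om}) here, and use (\ref{UP}) and the linear problems for $U$ and
$V$. What remains is $(\p_\mu\Omega-U_\mu V_\mu)U_\beta=0$. Hence
$(\p_\mu+a)(e^{-\xi(\bt_\mu,a)}\Omega)=u_\mu V_\mu$. The operator $\p_\mu+a$ is
invertible on series in $a^{-1}$. Solving for $\Omega$ and collecting all columns
$\nu$, we arrive at
\begin{equation}\label{darboux}
S_\mu\Psi^{[a]}(\bt,z)=\Psi(\bt,z)-\frac{2}{\theta_a}\,u
\sum_{k\geq 0}(-a)^{-k}\,\p_\mu^k\bigl(u_\mu\Psi_\mu(\bt,z)\bigr).
\end{equation}

\medskip\noindent
{\it Step 4: the bilinear relation.} Let $\MM$ be the $\OO$-module spanned by the rows
$\p_\alpha^k\Psi_\alpha$, $k\geq 0$. By (\ref{lin}), it is stable under all $\p_\beta$.

We claim that $\MM$ is stable under all $\p_{t_{\mu,k}}$. By (\ref{darboux}), all
coefficients of $\Psi_\alpha^{[a]}$ in powers of $a^{-1}$ lie in $\MM$. For odd $k$, the
coefficient at $a^{-k}$ is $-\frac2k\p_{t_{\mu,k}}\Psi_\alpha$ plus a polynomial in the
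$\p_{t_{\mu,j}}$, $j<k$, applied to $\Psi_\alpha$. By induction on $k$ we get
$\p_{t_{\mu,k}}\Psi_\alpha\in\MM$. Since $\p_{t_{\mu,k}}$ commutes with $\p_\alpha$, the
claim follows.

It remains to show that $\langle\Psi_\alpha,\MM\rangle=0$. For a function $f(\bt,a)$
put $f^\circ=f^{[a]}(\bt,-a)$. Then $\theta_a^\circ=1/\theta_a$ and
$M_a^\circ=-S_\mu M_aS_\mu$. Applying this operation to (\ref{rank}) gives
$u^\circ=\pm S_\mu u/\theta_a$. The sign is $-$, because $u_\mu=1+O(a^{-1})$. So in
Lemma \ref{oneshift} with $\Phi=\Psi$ we have $\hat u=-S_\mu u^\circ=u/\theta_a$, and
the right hand side of (\ref{res1}) vanishes by (\ref{rank}). Thus $\Psi_\alpha$ is
orthogonal to all coefficients of $\Psi_\mu^{[a]}$.

By (\ref{darboux}), the coefficient of $\Psi_\mu^{[a]}$ at $a^0$ is $\Psi_\mu$. For
$k\geq 1$ the coefficient at $a^{-k}$ is $2(-1)^k\p_\mu^k\Psi_\mu$ plus an
$\OO$-linear combination of the $\p_\mu^j\Psi_\mu$ with $j<k$. As $\mu$ varies, these
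coefficients span $\MM$. Hence $\langle\Psi_\alpha,\MM\rangle=0$.

All derivatives of all $\Psi_\beta$ lie in $\MM$. Expanding in $\bt'-\bt$, we obtain
(\ref{bil}) with $\Phi=\Psi$. So $\Psi$ is a solution of the CKP hierarchy, and by
construction $T$, $T_{\alpha\beta}$ are its $T$-functions. \qed

\subsection{The one-component hierarchy}\label{sec:one}

Suppose that for some solution and some $\alpha$ all $T_{\alpha\beta}$ vanish. By
(\ref{wdef}), $\Psi$ is then block diagonal, with $\Psi_{\alpha\alpha}$ as one of two
blocks. By Lemma \ref{small}, each block depends only on its own times, so each is a
solution by itself. To cover all solutions it therefore remains to treat $n=1$. In
this case the times are $t_1,t_3,\ldots$, and $D_1$ is the Hirota derivative in $t_1$.

\begin{theorem}\label{th2}
A series $T$ with $T(0)\neq 0$ is the square of a tau-function of the one-component
CKP hierarchy if and only if there exist series $R$ and $Q\neq 0$ such that
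\begin{equation}\label{H1c}
\begin{aligned}
\Bigl(\frac{a-b}{a+b}\Bigr)^2
\Bigl((D_1+2a+2b)\bigl(R^{[ab]}\cdot T-T^{[ab]}\cdot R\bigr)&+2Q^{[ab]}Q\Bigr)\\
+\ (D_1+2a-2b)\bigl(R^{[a]}\cdot T^{[b]}-T^{[a]}\cdot R^{[b]}\bigr)
&+2Q^{[a]}Q^{[b]}=0 .
\end{aligned}
\end{equation}
\end{theorem}

The first equations of this system, obtained as (\ref{H0}) and (\ref{H2}), are
\[
D_1R\cdot T+Q^2=0,\qquad (D_1^3-4D_{t_3})R\cdot T=3D_1^2\,Q\cdot Q .
\]

\begin{proof}
Use the two indices $0,1$. Introduce a variable $y$ with $\p_0=\p_y$, replace $T$ by
$T+yR$, and put $T_{01}=Q$. Then (\ref{H1c}) is equation (\ref{H}) with
$\alpha=\mu=\nu=1$, $\beta=0$, taken at $y=0$.

Assume (\ref{H1c}). The derivation of (\ref{H1}), (\ref{H0}) and Lemma \ref{minors}
applies at $y=0$, with
\[
A_{00}=-R/T,\qquad A_{01}=Q/T,\qquad A_{11}=-\p_1\log T .
\]
In particular, $\p_1A_{00}=A_{01}^2$. Follow section \ref{sec:conv} with
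$\mu=\nu=\gamma=1$ and $\beta=0$. Step 1 is empty. Steps 2 and 3 use only the column
of $w$ with index $1$, and differentiate only in $t_1$. They give (\ref{darboux}) for
the entry $\psi=\Psi_{11}$. Step 4, with $\MM$ spanned by the $\p_1^k\psi$ and with
Lemma \ref{oneshift} for $n=1$, shows that $\psi$ solves the one-component hierarchy.
Its $T$-function is $T$.

For the opposite direction we extend a given solution $\psi$ to a two-component one,
using Sato's Grassmannian description (see \cite{AL03} for type C). Let
$H={\mathbb C}((z^{-1}))^n$ and $H_-=z^{-1}{\mathbb C}[[z^{-1}]]^n$, and let $W$ be a
subspace with $H=W\oplus H_-$. There is a unique $\Psi=(I+O(z^{-1}))e^\Xi$ such that
all Taylor coefficients of its rows lie in $W$. Indeed, the Taylor coefficients of
$w$ are found one after another by projecting onto $H_-$ along $W$. If $W$ is
isotropic for $\langle\cdot,\cdot\rangle$, then $\Psi$ is a CKP solution.

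The Taylor coefficients of $\psi$ span an isotropic subspace of
${\mathbb C}((z^{-1}))$. It contains the series $\p_1^k\psi(0,z)=z^k+O(z^{k-1})$, and
it meets $H_-$ trivially by the argument of Lemma \ref{small}. So it has a basis
$f_k=z^k+O(z^{-1})$, $k\geq 0$. For $n=2$, with the components labelled $0,1$, let $W$
be spanned by
\[
(1,z^{-1}),\qquad (z^{-1},f_0),\qquad (z^k,0),\qquad (0,f_k),\qquad k\geq 1 .
\]
This subspace is complementary to $H_-$. It is isotropic: the pairing of the first two
vectors is $-1+1=0$, the $f_k$ are mutually orthogonal, and $f_k$ has no constant term
for $k\geq 1$. Let $\Psi$ be the corresponding solution.

Put $c=\res z^{-1}\psi$, so that $c(0)=1$. The row $(cz^{-1},\psi)$ has all its Taylor
coefficients in $W$. By uniqueness it equals $\Psi_1$ at $\bt_0=0$. Hence at $\bt_0=0$
the $T$-function of $\Psi$ coincides, after normalization, with that of $\psi$, and
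$T_{01}=cT\neq 0$. Theorem \ref{th1}(i) now gives (\ref{H1c}), with $R=\p_0T$ and
$Q=T_{01}$ taken at $\bt_0=0$.
\end{proof}

\section{CKP solutions among the KP solutions}

Let $\tau_{\alpha\beta}$ be a tau-function of the $n$-component KP hierarchy. We say
that it is {\it of type C} if $\Phi=\Psi$ at $\bt^{\rm e}=0$. It is shown in \cite{Z24}
that this implies
\begin{equation}\label{nec}
\p_{t_{\mu,2}}\tau\Bigr|_{\bt^{\rm e}=0}=0,\qquad
(\tau_{\alpha\beta}+\tau_{\beta\alpha})\Bigr|_{\bt^{\rm e}=0}=0\quad(\alpha\neq\beta).
\end{equation}
We are going to prove the converse, under weaker assumptions. Call an index $\mu$
{\it isolated} if $\tau_{\alpha\mu}$ vanishes at $\bt^{\rm e}=0$ for all
$\alpha\neq\mu$.

\begin{theorem}\label{th3}
Suppose that the second condition in (\ref{nec}) holds for all $\alpha\neq\beta$, and
that the first one holds for the isolated indices, if there are any. Then there is a
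linear form $\ell$ in the even times such that $e^\ell\tau_{\alpha\beta}$ is of
type C.
\end{theorem}

\begin{proof}
The second condition says that $A=A^\dag$. Apply Lemma \ref{oneshift} to the pairs
$(\Psi,\Phi)$ and $(\Phi,\Psi)$. The matrix $M_a$ is the same in both cases. Its
$\mu$-th column is therefore an invertible multiple both of $w(a)e_\mu$ and of
$\bar w(a)e_\mu$. Hence
\[
\Phi=\Psi C,\qquad C=\diag(c_1,\ldots,c_n),\qquad c_\mu(\bt,z)=1+O(z^{-1}).
\]
Both $\Psi$ and $\Phi$ satisfy (\ref{lin}) with the same $A$, so
$\Psi_{\alpha\mu}\,\p_\beta c_\mu=0$ for $\alpha\neq\beta$. Taking $\alpha=\mu$ gives
$\p_\beta c_\mu=0$ for $\beta\neq\mu$. If $\mu$ is not isolated, take $\beta=\mu$ and
an $\alpha$ with $A_{\alpha\mu}\neq0$. This gives $\p_\mu c_\mu=0$.

Let $\mu$ be isolated. Restore the even times for a moment. As a function of
$\bt_\mu$, $\tau$ is a one-component KP tau-function. The series $\psi=\Psi_{\mu\mu}$
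and $\phi=\Phi_{\mu\mu}$, taken at $z=a$, satisfy the standard equations
\[
\p_{t_{\mu,2}}\psi=\psi''+2(\log\tau)''\psi,\qquad
-\p_{t_{\mu,2}}\phi=\phi''+2(\log\tau)''\phi ,
\]
where the prime means $\p_\mu$. They also satisfy the following special case of the
differential Fay identity (see \cite{KZ21}):
\begin{equation}\label{fay}
2a\,\psi\phi=\Bigl(e^{\xi(\bt_\mu,a)-\xi(\bt_\mu,-a)}\,
\frac{\tau^{[a]}}{\tau}\Bigr)' .
\end{equation}
Differentiate (\ref{fay}) in $t_{\mu,2}$ at $\bt^{\rm e}=0$. The right hand side gives
zero by the first condition in (\ref{nec}). So $(\psi'\phi-\psi\phi')'=0$. The
Wronskian is $e^{2\xi(\bt_\mu,a)}$ times a Laurent series in $a^{-1}$, and
$\p_\mu+2a$ is injective on such series. Thus the Wronskian vanishes, and
$\p_\mu c_\mu=0$ in this case too.

We have shown that $C$ does not depend on the times $t_{\beta,1}$. By (\ref{bil}),
\[
\langle\Psi_\alpha C(z),\p_\beta^k\Psi_\beta\rangle
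=\langle\Phi_\alpha,\p_\beta^k\Psi_\beta\rangle=0,\qquad
\langle\Psi_\alpha C(-z),\p_\beta^k\Psi_\beta\rangle
=\langle\Psi_\alpha,\p_\beta^k\Phi_\beta\rangle=0 .
\]
The row $\Psi_\alpha(C(z)-C(-z))$ is small. By Lemma \ref{small} it is zero, so $C$ is
even in $z$. Now let $\p$ be the derivative in any odd time. The row
$\Psi_\alpha\p C=\p\Phi_\alpha-(\p\Psi_\alpha)C$ is small, and
\[
\langle\Psi_\alpha\p C,\p_\beta^k\Psi_\beta\rangle
=\langle\p\Phi_\alpha,\p_\beta^k\Psi_\beta\rangle
-\langle\p\Psi_\alpha,\p_\beta^k\Phi_\beta\rangle=0 .
\]
So $C$ does not depend on the times at all.

Finally, let $\ell=\sum\ell_{\mu,k}t_{\mu,k}$, with $k$ even. By (\ref{kp}),
multiplying the tau-function by $e^\ell$ replaces $\Psi$, $\Phi$ by $\Psi e^{-L}$,
$\Phi e^{L}$, where $L=\sum E_\mu\ell_{\mu,k}z^{-k}/k$. Since $C$ is even and constant,
we can choose $2L=-\log C$.
\end{proof}

By (\ref{fay}), the $T$-functions of the resulting CKP solution are $\tau$ and
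$\epsilon_{\alpha\beta}\tau_{\alpha\beta}$ at $\bt^{\rm e}=0$, in agreement with
\cite{Z24}.

The roles of the two conditions in (\ref{nec}) cannot be exchanged. Let $N$ be a
constant invertible matrix, $X=\diag(t_{1,1},\ldots,t_{n,1})$, and
\[
\tau=\det(I-XN),\qquad A=(N^{-1}-X)^{-1},\qquad
\tau_{\alpha\beta}=\epsilon_{\alpha\beta}A_{\alpha\beta}\,\tau\quad(\alpha\neq\beta).
\]
Then (\ref{kp}) gives $w=I+Az^{-1}$ and $\bar w=I+A^\dag z^{-1}$. The KP bilinear
relation reduces to the identity $A(X)-A(X')=A(X)(X-X')A(X')$. This tau-function does
not depend on the even times, so all turning point conditions hold. But if $n\geq 3$
and $N_{12}N_{23}N_{31}\neq N_{21}N_{32}N_{13}$, the matrix $A$ is not symmetric, and
no constant rescaling
$\tau_{\alpha\beta}\to d_\alpha d_\beta^{-1}\tau_{\alpha\beta}$ makes it so.

\section{Concluding remarks}

Theorems \ref{th1} and \ref{th2} together describe every solution of the CKP
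hierarchy, for any number of components, by Hirota equations in the odd times. The
square roots of \cite{CW13,Z24} are absent from the equations. They appear only when
the wave function is reconstructed. The scalar function $T$ carries essentially all
the information. Equation (\ref{H0}) gives the $T_{\alpha\beta}$ up to signs, and
(\ref{H3}) fixes these signs up to conjugation of $\Psi$ by a constant matrix
$\diag(\pm1,\ldots,\pm1)$.

Two Miwa parameters are needed in our system. Equations (\ref{H1}) and (\ref{H3}) are
preserved when $T$ and all $T_{\alpha\beta}$ are multiplied by any invertible function
of the times $t_{\alpha,k}$ with $k\geq 3$. Equation (\ref{H}) is not, as the factor
$\exp(t_{1,3}t_{2,3})$ shows. We have not determined whether such a factor is the only
freedom left by the one-parameter equations.

Our equations are of Fay type. We do not have a bilinear contour integral identity
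for the $T$-functions at two arbitrary sets of times, and we do not claim a bilinear
equation for $\tau^{\rm CKP}$ alone. It would be interesting to see whether the method
extends to the reductions of type C in which the involution permutes the components,
such as those considered in \cite{KL23}.

\end{document}
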